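\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper,centering,left=3.2cm,right=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmi}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
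\newcommand{\CV}{\mathcal{V}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\FJ}{\mathfrak{J}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\tor}{\mathrm{tor}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\hgt}{ht}

\title[Semisimplicity of Hecke operators on coherent cohomology]{Logarithms of primes and semisimplicity of Hecke operators on coherent cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11F75; 14G35; Secondary: 11F60; 11F70; 11J81; 32N10}
\keywords{Coherent cohomology, Eisenstein series, Hecke operators, Griffiths-Schmid manifolds.}

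\begin{document}

\begin{abstract}
We prove that, outside a finite set of primes, the Hecke algebra acts semisimply on the coherent cohomology of an automorphic vector bundle over a toroidal compactification of a Shimura variety. There is no condition on the degree or on the weight, and Eisenstein classes are included. In particular, the result covers singular weights, where the centre of the enveloping algebra does not detect derivatives of Eisenstein series. The proof compares two primes by means of the Gelfond-Schneider theorem.

The same argument gives an obstruction to the existence of arithmetic structures. We deduce that the automorphic cohomology of the non-compact Griffiths-Schmid threefolds attached to $\SU(2,1)$, in the totally degenerate weight and at small enough level, admits no Hecke-stable $\Qb$-structure.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}
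The space of modular forms of weight $k \geq 1$ on $\Gamma_1(N)$ has a basis of eigenvectors for the operators $T_p$ with $p \nmid N$. On cusp forms, this follows from the existence of the Petersson product. On the remaining part, one writes down the Eisenstein series and checks that they are eigenforms.

In this article, we study the corresponding question for an arbitrary Shimura variety $\rS_K$. Modular forms are then replaced by the coherent cohomology spaces
\[
H^i(\rS_K^{\tor},\CV^{\can}), \qquad H^i(\rS_K^{\tor},\CV^{\sub})
\]
of the canonical and subcanonical extensions of an automorphic vector bundle $\CV$ to a toroidal compactification. Do the unramified Hecke operators act semisimply on them?

An inner product is available only on \emph{interior} cohomology, the image of the second space in the first. The other classes are represented by Laurent coefficients of Eisenstein series, and these are in general only generalized eigenvectors. Moreover, one system of eigenvalues can come from several boundary strata, and from cusp forms as well, as happens for Saito-Kurokawa lifts~\cite{PS83} and for unitary groups in three variables~\cite{Rog90}. So the various contributions cannot be separated by their eigenvalues. Our main result says that Jordan blocks are nevertheless confined to finitely many primes.

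\begin{thmi}[Theorem~\ref{thm:coh}]\label{A}
Let $\rS_K$ be a Shimura variety of neat level and $\CV$ an automorphic vector bundle on it. There is a finite set of primes $S$ such that the Hecke algebra away from $S$ acts semisimply on $H^i(\rS_K^{\tor},\CV^{\can})$ and on $H^i(\rS_K^{\tor},\CV^{\sub})$ for every $i$.
\end{thmi}

For Siegel and unitary Shimura varieties, Theorem~\ref{thm:classical} gives a statement valid at \emph{every} prime where the level is hyperspecial. For example, on a Picard modular surface all spherical Hecke operators at all such primes are diagonalizable.

The only geometric input for Theorem~\ref{A}, besides the description of coherent cohomology by automorphic forms, is that this cohomology is defined over $\Qb$. Indeed, we deduce it from the following statement.

\begin{thmi}[Theorem~\ref{thm:principle}]\label{B}
Let $\rG$ be a connected reductive group over $\BQ$. Let $H$ be a finite-dimensional Hecke module which is a subquotient of a finite sum of copies of the space of automorphic forms of level $K$ on $\rG$. If $H$ has a Hecke-stable $\Qb$-structure, then the Hecke algebra away from a finite set of primes acts semisimply on $H$.
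\end{thmi}

Theorem~\ref{B} can also be used to show that a $\Qb$-structure does not exist. The manifolds of Griffiths and Schmid~\cite{GS69} are arithmetic quotients of flag domains, and their coherent cohomology sees automorphic representations which are invisible on Shimura varieties. Carayol~\cite{Car98,Car05} proposed to look for arithmetic structures on this cohomology, with the aim of proving that the Hecke eigenvalues of those representations are algebraic. The problem is also a main theme of~\cite{GGK13}. The basic example is the threefold $Y_K$ attached to a quasi-split group $\SU(2,1)$, with a square root $\CL$ of its canonical bundle. For the full cohomology space, the answer is negative.

\begin{thmi}[Theorem~\ref{thm:GS}]\label{C}
If $K$ is small enough, then there is no finite set of primes $S$ such that $H^1(Y_K,\CL)$ has a $\Qb$-structure stable under the Hecke algebra away from $S$.
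\end{thmi}

\subsection{Ideas of proof}
A first attempt at Theorem~\ref{A} would use the centre $Z(\Fg)$ of the enveloping algebra, which acts on the cohomology of an irreducible automorphic bundle through a character~\cite{CO75}. If this character is regular, then the map from the parameter of an Eisenstein series to its infinitesimal character is an immersion, so that $Z(\Fg)$ detects all derivatives in the parameter. In singular weights this fails. For instance, let $E(s)$ be the real analytic Eisenstein series of weight one attached to an odd Dirichlet character $\chi$, normalized so that $E(0)$ is holomorphic. Then $E'(0)$ and $E(0)$ are eigenvectors of the Casimir operator with the same eigenvalue, whereas
\[
\big(T_p-1-\chi(p)\big)E'(0)=\pm\big(1-\chi(p)\big)\log p\cdot E(0).
\]

What we exploit is the factor $\log p$. A Hecke operator at $p$ acts on Laurent coefficients of Eisenstein series through a Taylor series, whose term of degree $d$ is $(\log p)^d$ times a polynomial with algebraic coefficients. The algebra of polynomials obtained in this way depends on $p$ only through finitely many pieces of Weyl group data. If two primes $p \neq q$ have the same data, we get relations
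\[
h_p=\Big(\frac{\log p}{\log q}\Big)^d h_q
\]
between Hecke operators with \emph{algebraic} coefficients. On a module defined over $\Qb$, the transcendence of $\log p/\log q$ forces both sides to vanish. No information on the poles of Eisenstein series is required.

\subsection{Related work and remaining questions}
For holomorphic Siegel modular forms, not necessarily cuspidal, bases of eigenforms were constructed by Evdokimov~\cite{Evd81}. In higher degree, Harris~\cite{Har90} established the rationality of the Hecke action and showed that interior classes are represented by square-integrable forms. This gives semisimplicity on interior cohomology. Harris and Zucker~\cite{HZ01} described the cohomology of the boundary by a spectral sequence, which identifies its constituents but leaves the extensions between them undetermined. Su~\cite{Su18}, building on Franke's work~\cite{Fra98}, proved that the whole of coherent cohomology is computed by automorphic forms, and we rely on his theorem. We do not know of an earlier semisimplicity theorem covering the full coherent cohomology in singular weights.

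Logarithms in the nilpotent part of a Hecke action are familiar in the $p$-adic theory of weight one forms, see~\cite{DLR15}. Griffiths, Robles and Toledo~\cite{GRT14} proved that quotients of non-classical flag domains by infinite, finitely generated discrete groups are not algebraic. This excludes the usual source of $\Qb$-structures, while Theorem~\ref{C} excludes all of them.

Two questions are left open. We do not prove in general that $S$ in Theorem~\ref{A} can be taken to be the set of bad primes. Also, Theorem~\ref{C} says nothing against a $\Qb$-structure on the \emph{cuspidal} subspace, which is all that the algebraicity of eigenvalues requires. It shows that such a structure cannot be induced from one on the ambient space.

\subsection{Structure of the article}
Section~\ref{se:preli} recalls the Satake isomorphism and the cuspidal components of an automorphic form. In Section~\ref{se:taylor} we express Hecke operators as Taylor series, and in Section~\ref{se:rational} we prove Theorem~\ref{B}. Section~\ref{se:coh} contains the proof of Theorem~\ref{A}, which is sharpened for symplectic and unitary groups in Section~\ref{se:classical}. Theorem~\ref{C} is proved in Section~\ref{se:GS}.

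\section{Preliminaries}\label{se:preli}
We introduce the Hecke modules to be studied, and state the three classical results on which the proof of Theorem~\ref{B} rests.

\subsection{Basic notations and conventions}
We regard $\Qb$ as a subfield of $\BC$. Let $\rG$ be a connected reductive group over $\BQ$ and $K \subset \rG(\BA_f)$ a compact open subgroup. A prime $p$ is \emph{good} if $\rG$ is unramified at $p$ and $K=K_pK^p$ with $K_p$ hyperspecial. For such a prime, $\CH_p$ is the convolution algebra of compactly supported, $\Qb$-valued functions on $K_p\backslash \rG(\BQ_p)/K_p$. The letter $S$ always denotes a finite set of primes containing those which are not good, and we put
\[
\BT^S:=\bigotimes_{p \notin S}\CH_p .
\]

We write $\CA(\rG)$ for the space of automorphic forms on $\rG(\BQ)\backslash\rG(\BA)$, with no condition on the central character. By Harish-Chandra's finiteness theorem~\cite[1.7, 4.3]{BJ79}, the forms of level $K$ with given archimedean types, killed by a given ideal of finite codimension of $Z(\Fg)$, form a finite-dimensional space. In particular, every element of $\CA(\rG)^K$ lies in a finite-dimensional $\BT^S$-stable subspace.

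\begin{defi}
An \emph{automorphic Hecke module} is a finite-dimensional $\BT^S\otimes_{\Qb}\BC$-module $H$ which is a subquotient of a finite direct sum of copies of $\CA(\rG)^K$. A \emph{rational structure} on a $\BT^S\otimes_{\Qb}\BC$-module $H$ is a $\BT^S$-submodule $H_{\Qb}$ such that $H_{\Qb}\otimes_{\Qb}\BC=H$.
\end{defi}

\subsection{The Satake isomorphism}\label{ss:satake}
Let $X$ be the character group of the universal Cartan of $\rG_{\Qb}$, and let $W$ be the Weyl group. The absolute Galois group of $\BQ$ acts on $X$ and on $W$ through a finite quotient. For each good $p$, choose a Frobenius element $\sigma_p$ in this quotient and put
\[
\Lambda_p:=(X^{\vee})^{\sigma_p},\quad E_p:=(X\otimes\BQ)^{\sigma_p},\quad W_p:=W^{\sigma_p},\quad \widehat{A}_p:=\Hom(\Lambda_p,\BC^{\times}).
\]
The space $E_p$ is dual to $\Lambda_p\otimes\BQ$. For $x\in E_p\otimes\BC$, we denote by $e^x\in \widehat{A}_p$ the character $\lambda\mapsto e^{\langle\lambda,x\rangle}$. The Satake transform~\cite[Thm.~4.1]{Car79} is an isomorphism
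\[
\CH_p\xrightarrow{\ \sim\ }\Qb[\Lambda_p]^{W_p},\qquad h\mapsto \hat h,
\]
and we view $\hat h$ as a function on $\widehat{A}_p$. A point $y\in\widehat{A}_p$ defines an unramified character $\lambda(p)\mapsto y(\lambda)$ of a Borel subgroup of $\rG(\BQ_p)$. The operator $h$ acts on the spherical vector of its normalized induction by $\hat h(y)$.

Let $\rP$ be a parabolic $\BQ$-subgroup of $\rG$, possibly $\rG$ itself, with Levi quotient $\rM$. Let $\Fa_{\rP}^*$ be the group of $\BQ$-rational characters of $\rM$, tensored with $\BQ$. Restricting characters to any Borel subgroup of $\rG_{\Qb}$ contained in $\rP_{\Qb}$ defines a linear map
\[
\iota_{\rP}:\Fa_{\rP}^*\longrightarrow X\otimes\BQ .
\]
Its image is fixed by the Galois group, so it lies in $E_p$ for every good $p$.

\subsection{Cuspidal components}\label{ss:cusp}
Each $s\in\Fa_{\rP}^*\otimes\BC$ defines a character $|s|$ of $\rM(\BA)$, which is the idelic norm of $s$ when $s$ is an algebraic character. Write $|s|(m)=e^{\langle s,H_{\rP}(m)\rangle}$, with $H_{\rP}(m)\in\Fa_{\rP}:=\Hom(\Fa_{\rP}^*,\BR)$.

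For $N\geq 1$, let $R_{\rP,N}$ be the graded ring of polynomial functions of $s\in\Fa_{\rP}^*\otimes\BC$, modulo those vanishing to order at least $N$ at $0$. A holomorphic function of $s$ gives an element of $R_{\rP,N}$ by Taylor expansion. Let $D_{\rP,N}$ be the space of complex polynomials of degree $<N$ on $\Fa_{\rP}$. The ring $R_{\rP,N}$ acts on it by differential operators with constant coefficients. We let $m\in\rM(\BA)$ act on $D_{\rP,N}$ through translation by $H_{\rP}(m)$. By Taylor's formula, this is the action of the element $s \mapsto |s|(m)$ of $R_{\rP,N}$.

For an irreducible cuspidal automorphic representation $\pi$ of $\rM(\BA)$, not necessarily unitary, we form the normalized induction
\[
I_{\rP,N}(\pi):=\Ind_{\rP(\BA)}^{\rG(\BA)}(\pi\otimes D_{\rP,N}).
\]
It carries commuting actions of $\rG(\BA_f)$ and $R_{\rP,N}$. The following result is due to Langlands.

\begin{thm}[{\cite[I.3.2--I.3.7]{MW95}}]\label{thm:langlands}
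The cuspidal projection of the constant term of an automorphic form along $\rP$ lies in a finite direct sum of representations $I_{\rP,N}(\pi)$, and its formation commutes with $\rG(\BA_f)$. If these projections vanish for all standard parabolic subgroups $\rP$, including $\rG$, then the form is zero.
\end{thm}

\subsection{Logarithms of primes}
We use the following case of the Gelfond-Schneider theorem, see~\cite[Ch.~2]{Bak75}.

\begin{thm}\label{thm:gelfond}
If $p$ and $q$ are distinct primes, then $\log p/\log q$ is transcendental.
\end{thm}

\section{Taylor expansions of Hecke operators}\label{se:taylor}
In this section, $p$ is a good prime. We compute the action of $\CH_p$ on the representations $I_{\rP,N}(\pi)$, and determine which Taylor expansions arise from elements of $\CH_p$.

\begin{lemma}\label{lem:action}
Suppose that $I_{\rP,N}(\pi)^K\neq 0$. There is a point $y\in \widehat{A}_p$ such that every $h\in\CH_p$ acts on $I_{\rP,N}(\pi)^K$ as the element
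\[
s\longmapsto \hat h\big(y\cdot e^{-(\log p)\,\iota_{\rP}(s)}\big)
\]
of $R_{\rP,N}$. In particular, $\hat h(y)$ is the only eigenvalue of $h$ on this space.
\end{lemma}

\begin{proof}
We have $\rG(\BQ_p)=\rP(\BQ_p)K_p$, and the image $K_{\rM}$ of $\rP(\BQ_p)\cap K_p$ in $\rM(\BQ_p)$ is hyperspecial. The characters $|s|$ are trivial on $K_{\rM}$. So evaluation at $1$ identifies the $K_p$-invariants of the local induced representation with $\pi_p^{K_{\rM}}\otimes D_{\rP,N}$, where $\pi_p^{K_{\rM}}$ is a line. Under this identification, $h$ acts through its normalized constant term $h^{\rM}$, a spherical Hecke operator for $\rM$. By Subsection~\ref{ss:cusp}, this action is the element of $R_{\rP,N}$ which sends $s$ to the eigenvalue of $h^{\rM}$ on $\pi_p\otimes|s|$.

Choose a Borel subgroup of $\rG_{\BQ_p}$ inside $\rP$. Then $\pi_p$ is the spherical constituent of the principal series of $\rM(\BQ_p)$ attached to some $y\in \widehat{A}_p$. Since $|s|(\lambda(p))=p^{-\langle\lambda,\iota_{\rP}(s)\rangle}$, twisting by $|s|$ multiplies $y$ by $e^{-(\log p)\iota_{\rP}(s)}$. Finally, $h$ and $h^{\rM}$ have the same Satake transform, by transitivity of constant terms.
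\end{proof}

A point $y\in \widehat{A}_p$ is \emph{algebraic} if it takes values in $\Qb^{\times}$. We denote its stabilizer in $W_p$ by $W_y$, and the ring of polynomial functions on $E_p$ with algebraic coefficients by $\Qb[E_p]$.

\begin{lemma}\label{lem:jets}
Let $y\in \widehat{A}_p$ be algebraic.
\begin{enumerate}
\item For $h\in\CH_p$, the homogeneous terms of the Taylor series of $x\mapsto\hat h(ye^x)$ belong to $\Qb[E_p]^{W_y}$.
\item For $F\in\Qb[E_p]^{W_y}$ and $N\geq1$, there exists $h\in\CH_p$ such that $\hat h(ye^x)-F(x)$ vanishes to order at least $N$ at $x=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\hat h(ye^x)$ is a $\Qb$-linear combination of the exponentials $e^{\langle\lambda,x\rangle}$, and it is invariant under $W_y$. This proves (1).

Let $\Fm_y\subset\Qb[\Lambda_p]$ be the maximal ideal of $y$. Sending $u$ to the Taylor series of $u(ye^x)$ gives a $W_y$-equivariant isomorphism from $\Qb[\Lambda_p]/\Fm_y^N$ to the truncation of $\Qb[E_p]$ at order $N$. By the Chinese remainder theorem, there is an element $u\in\Qb[\Lambda_p]$ which maps to $F$ and lies in $\Fm_{y'}^N$ for every point $y'\neq y$ of the orbit $W_p\,y$. Then $\hat h=|W_y|^{-1}\sum_{w\in W_p}wu$ satisfies (2).
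\end{proof}

\section{Rational structures on automorphic Hecke modules}\label{se:rational}
We now prove Theorem~\ref{B}. Let $H$ be an automorphic Hecke module with a rational structure. Its generalized eigenspaces are again automorphic Hecke modules with rational structures, and their systems of eigenvalues take values in $\Qb$. Until the end of Subsection~\ref{ss:compare}, we assume that $H$ is a single non-zero generalized eigenspace, with system of eigenvalues $\theta:\BT^S\to\Qb$.

\subsection{The graded ring attached to $H$}\label{ss:ring}
Lifting a basis, we write $H$ as a quotient of a finite-dimensional submodule $U$ of a finite sum of copies of $\CA(\rG)^K$. We may replace $U$ by its generalized $\theta$-eigenspace. By Theorem~\ref{thm:langlands}, there is a $\BT^S$-linear embedding
\begin{equation}\label{eq:embed}
U\hookrightarrow\bigoplus_{j\in J}I_{\rP_j,N}(\pi_j)^K
\end{equation}
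with $J$ finite. By Lemma~\ref{lem:action}, each non-zero summand has only one system of eigenvalues. After discarding summands, we may assume that all of them are non-zero and that this system is $\theta$.

Consider the graded ring
\[
R:=\prod_{j\in J}R_{\rP_j,N}.
\]
The formulas of Lemma~\ref{lem:action} define a homomorphism $\tau:\BT^S\otimes_{\Qb}\BC\to R$, through which the Hecke algebra acts on the right side of~\eqref{eq:embed}. The kernel of $\tau$ kills $U$, hence also $H$. Therefore the image of $\tau$ acts on $H$. We denote by $\FJ$ the annihilator of $H$ in this image. It is a $\BC$-linear subspace of $R$.

\subsection{The type of a prime}
For $p\notin S$, choose $y_p\in \widehat{A}_p$ such that $\theta(h)=\hat h(y_p)$ for all $h\in\CH_p$. This point is algebraic, because $\Qb[\Lambda_p]$ is integral over $\Qb[\Lambda_p]^{W_p}$. The point attached by Lemma~\ref{lem:action} to the $j$-th summand of~\eqref{eq:embed} defines the same character of $\CH_p$. So we can choose $w_{j,p}\in W_p$ carrying it to $y_p$. For $F\in\Qb[E_p]$, put
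\[
[F]_p:=\big(F\circ w_{j,p}\circ\iota_{\rP_j}\big)_{j\in J}\in R .
\]
Let $h\in\CH_p$, and write $\hat h(y_pe^x)=\sum_{d\geq0}F_d(x)$ with $F_d$ homogeneous of degree $d$. Since $\hat h$ is $W_p$-invariant, Lemma~\ref{lem:action} gives the decomposition into homogeneous components
\begin{equation}\label{eq:tau}
\tau(h)=\theta(h)+\sum_{d=1}^{N-1}(-\log p)^d\,[F_d]_p .
\end{equation}

\begin{defi}
The \emph{type} of a prime $p\notin S$ is the triple $\big(\sigma_p,\ W_{y_p},\ (w_{j,p})_{j\in J}\big)$. We call $p$ \emph{isolated} if no other prime outside $S$ has the same type.
\end{defi}

The first entry lies in a fixed finite group, the second is a subgroup of $W$, and the third lies in $W^J$. Hence there are finitely many types, and \emph{only finitely many primes are isolated}.

\subsection{Comparison of two primes}\label{ss:compare}

\begin{prop}\label{prop:key}
Let $p\notin S$ be a prime which is not isolated, and let $h\in\CH_p$. Then every homogeneous component of $\tau(h)$ of positive degree belongs to $\FJ$. In particular, $h$ acts on $H$ as the scalar $\theta(h)$.
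\end{prop}

\begin{proof}
By~\eqref{eq:tau} and Lemma~\ref{lem:jets}(1), it suffices to show that $[F]_p\in\FJ$ whenever $F\in\Qb[E_p]^{W_{y_p}}$ is homogeneous of degree $d$, with $1\leq d<N$.

Let $q\neq p$ be a prime of the same type as $p$. Then $E_q=E_p$, the polynomial $F$ is invariant under $W_{y_q}=W_{y_p}$, and $[F]_q=[F]_p$. Applying Lemma~\ref{lem:jets}(2) at $p$ and at $q$, we find $h_p\in\CH_p$ and $h_q\in\CH_q$ such that
\[
\tau(h_p)=(-\log p)^d\,[F]_p,\qquad \tau(h_q)=(-\log q)^d\,[F]_p .
\]
As endomorphisms of $H$, they therefore satisfy
\[
h_p=\Big(\frac{\log p}{\log q}\Big)^d h_q .
\]
In a basis of $H_{\Qb}$, the matrices of $h_p$ and $h_q$ have algebraic entries. The scalar relating them is transcendental by Theorem~\ref{thm:gelfond}. So both matrices are zero, and $[F]_p=(-\log p)^{-d}\tau(h_p)$ lies in $\FJ$.
\end{proof}

\subsection{Semisimplicity}

\begin{thm}\label{thm:principle}
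Let $H$ be an automorphic Hecke module over $\BT^S$ which has a rational structure. Then there is a finite set $S'\supset S$ such that $\BT^{S'}$ acts semisimply on $H$.
\end{thm}

\begin{proof}
Add to $S$ the isolated primes of each of the finitely many generalized eigenspaces of $H$. By Proposition~\ref{prop:key}, the resulting algebra $\BT^{S'}$ acts by scalars on each of these spaces.
\end{proof}

\begin{rmk}
Conversely, a semisimple module with algebraic eigenvalues has a rational structure, spanned by a basis of eigenvectors. Thus, up to enlarging $S$, the theorem characterizes the automorphic Hecke modules which can be defined over $\Qb$.
\end{rmk}

\section{Coherent cohomology of Shimura varieties}\label{se:coh}
In this section we recall why coherent cohomology is an automorphic Hecke module with a rational structure, and deduce Theorem~\ref{A}.

\subsection{The setup}
Let $\rG$ underlie a Shimura datum. As usual in the theory of automorphic vector bundles, we assume that the centre $\mathrm{Z}$ of $\rG$ has the same split rank over $\BQ$ and over $\BR$. Let $K$ be neat. Let $\rS_K^{\tor}$ be a smooth projective toroidal compactification of the complex Shimura variety $\rS_K$, whose boundary $D$ is a divisor with normal crossings.

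Fix a point of the Hermitian domain. Let $K_{\infty}$ be its stabilizer in $\rG(\BR)$, with complexified Lie algebra $\mathfrak{k}$. Let $\mathfrak{q}\supset\mathfrak{k}$ be the Lie algebra of the stabilizer of the corresponding point of the compact dual. By an \emph{automorphic vector bundle} $\CV$ we mean the bundle on $\rS_K$ attached to a $\rG$-equivariant vector bundle on the compact dual, defined over $\Qb$. We write $V$ for the fibre of the latter at the chosen point, and we do not require $V$ to be semisimple. We denote by $\CV^{\can}$ the canonical extension of $\CV$, and put $\CV^{\sub}:=\CV^{\can}(-D)$.

We need the following two results.

\begin{thm}[Harris, Milne~\cite{Har89,Har90,Mil90}]\label{thm:harris}
The spaces $H^i(\rS_K^{\tor},\CV^{\can})$ and $H^i(\rS_K^{\tor},\CV^{\sub})$ do not depend on the compactification, and the Hecke algebra acts on them. These spaces and this action are defined over $\Qb$. If $n=\dim\rS_K$, then Serre duality identifies the dual of $H^i(\rS_K^{\tor},\CV^{\sub})$ with $H^{n-i}(\rS_K^{\tor},(\CV^{\vee}\otimes\Omega^n)^{\can})$, and the transpose of the operator $KgK$ is $Kg^{-1}K$.
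\end{thm}

\begin{thm}[Su~\cite{Su18}]\label{thm:su}
There is a Hecke-equivariant isomorphism
\[
H^i(\rS_K^{\tor},\CV^{\can})\simeq H^i\big(\mathfrak{q},K_{\infty};\CA(\rG)^K\otimes V\big).
\]
\end{thm}

\subsection{The main theorem}

\begin{thm}\label{thm:coh}
There is a finite set of primes $S$, depending on $K$ and $\CV$, such that $\BT^S$ acts semisimply on $H^i(\rS_K^{\tor},\CV^{\can})$ and on $H^i(\rS_K^{\tor},\CV^{\sub})$ for every $i$.
\end{thm}

\begin{proof}
The space $H^i(\rS_K^{\tor},\CV^{\can})$ is finite-dimensional. By Theorem~\ref{thm:su}, it is a subquotient of the space of cochains
\begin{equation}\label{eq:cochains}
\Hom_{K_{\infty}}\big(\textstyle\bigwedge^i(\mathfrak{q}/\mathfrak{k}),\ \CA(\rG)^K\otimes V\big),
\end{equation}
which is a Hecke submodule of a finite sum of copies of $\CA(\rG)^K$. So it is an automorphic Hecke module. It has a rational structure by Theorem~\ref{thm:harris}, and Theorem~\ref{thm:principle} applies. The statement for $\CV^{\sub}$ follows by duality from the one for $(\CV^{\vee}\otimes\Omega^n)^{\can}$, since $g\mapsto g^{-1}$ preserves each $\CH_p$.
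\end{proof}

\begin{coro}
With $S$ as above, the image of $\BT^S$ in the endomorphisms of $H^{i}(\rS_K^{\tor},\CV^{\can})$ is reduced. Interior cohomology has a $\BT^S$-stable complement defined over $\Qb$. Every $\BT^S$-eigenvector in the image of the restriction map to $H^i(D,\CV^{\can}|_D)$ is the restriction of an eigenvector.
\end{coro}

\begin{proof}
Interior cohomology is the kernel of the restriction map, and it is a submodule defined over $\Qb$. All three assertions now follow from the semisimplicity of the $\Qb$-form of $H^{i}(\rS_K^{\tor},\CV^{\can})$.
\end{proof}

\section{Symplectic and unitary groups}\label{se:classical}
When the Levi subgroups of $\rG$ are built from general linear groups, the relations found at non-isolated primes can be transferred to the isolated ones. We carry this out for Siegel and unitary Shimura varieties.

\subsection{The setup}
Let $L$ be either $\BQ$ or an imaginary quadratic field. Let $\rG$ be the group of similitudes, with multiplier $\nu:\rG\to\mathbb{G}_m$, of a non-degenerate alternating form over $\BQ$ in the first case, and of a non-degenerate hermitian form over $L$ in the second. In this section $S$ is the set of primes which are not good.

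For $p\notin S$, the algebra $\CH_p$ is graded by the valuation of the multiplier. The Satake transform identifies its part $\CH_p^0$ of degree zero with $\Qb[\Lambda_p^0]^{W_p}$, where $\Lambda_p^0\subset\Lambda_p$ is the kernel of $\nu$. For a place $v\mid p$ of $L$, we define a subset $\Xi_v\subset\Lambda_p^0$ as follows.
\begin{enumerate}
\item If $L=\BQ$ or $p$ is inert, then $W_p$ acts by signed permutations on the standard basis $e_1,\dots,e_k$ of $\Lambda_p^0$. We put $\Xi_v:=\{\pm e_1,\dots,\pm e_k\}$.
\item If $p$ splits as $v\bar v$, then the isometry group over $\BQ_p$ is $\GL_k(L_v)$. We let $\Xi_v$ be the standard basis of its cocharacter lattice, so that $\Xi_{\bar v}=-\Xi_v$.
\end{enumerate}
For $m\geq1$, let $u_{v,m}\in\CH^0_p$ be the operator with $\hat u_{v,m}(y)=\sum_{\lambda\in\Xi_v}y(\lambda)^m$. By Newton's identities, the $u_{v,m}$ with $v \mid p$ and $m \geq 1$ generate $\CH_p^0$.

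If $\xi$ is a cuspidal automorphic representation of a general linear group over $L$, unramified at $v$, we write $a_{\xi}(v,m)$ for the sum of the $m$-th powers of its Satake parameters at $v$. We write $\xi^*$ for the contragredient of $\xi$ if $L=\BQ$, and for the Galois conjugate of the contragredient otherwise.

\begin{lemma}\label{lem:JS}
Let $\mathcal{X}$ be a finite set of pairwise non-isomorphic cuspidal automorphic representations of general linear groups over $L$. Let $\Sigma$ be a finite set of places, containing the infinite places and those where a member of $\mathcal{X}$ ramifies. Then the vectors $(a_{\xi}(v,m))_{\xi\in\mathcal{X}}$, for $v\notin\Sigma$ and $m\geq1$, span $\BC^{\mathcal{X}}$.
\end{lemma}

\begin{proof}
Suppose that $\sum_{\xi}c_{\xi}a_{\xi}(v,m)=0$ for all $v\notin\Sigma$ and all $m$, with the $c_{\xi}$ not all zero. Let $n_{\xi}(v,z)$ be the multiplicity of $z\in\BC^{\times}$ among the Satake parameters of $\xi$ at $v$. The sequences $(z^m)_{m \geq 1}$ are linearly independent, so $\sum_{\xi}c_{\xi}n_{\xi}(v,z)=0$ for all $v\notin\Sigma$ and all $z$. This linear system has integer coefficients, so we may take the $c_{\xi}$ to be integers. Separating positive and negative coefficients, we obtain two different multisets of cuspidal representations whose unions of Satake parameters agree at almost all places. This contradicts the classification theorem of Jacquet and Shalika~\cite[Thm.~4.4]{JS81}.
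\end{proof}

\subsection{Semisimplicity at all good primes}

\begin{prop}\label{prop:classical}
Let $H$ be an automorphic Hecke module for $\rG$ with a rational structure. Then $\CH_p^0$ acts semisimply on $H$ for every good prime $p$.
\end{prop}

\begin{proof}
We may assume that $H$ is a generalized eigenspace, and use the notation of Subsection~\ref{ss:ring}. The Levi quotient of $\rP_j$ has the form
\[
\prod_i\Res_{L|\BQ}\GL_{n_i}\times\ \rG_0,
\]
where $\rG_0$ is a smaller similitude group or $\mathbb{G}_m$. Accordingly, $\pi_j=\bigotimes_i\xi_{j,i}\otimes\pi_{j,0}$. The space $\Fa_{\rP_j}^*$ has coordinates $s_i$ and $s_0$ for which $|s|=\prod_i|\det|_L^{s_i}\cdot|\nu|^{s_0}$. Let $q_v$ be the norm of $v$. By Lemma~\ref{lem:action}, the $j$-th component of $\tau(u_{v,m})$ is
\[
\sum_i\Big(a_{\xi_{j,i}}(v,m)\,q_v^{-ms_i}+a_{\xi_{j,i}^*}(v,m)\,q_v^{ms_i}\Big)
\]
plus a contribution from $\pi_{j,0}$. The latter is constant in $s$, since $\nu$ vanishes on $\Lambda_p^0$.

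Let $\mathcal{X}$ be the set of isomorphism classes of the $\xi_{j,i}$ and the $\xi_{j,i}^*$. These representations are unramified outside $S$. For $\xi\in\mathcal{X}$ and $d\geq1$, let $Q_{\xi,d}\in R$ be the element whose $j$-th component is
\[
\sum_{i:\ \xi_{j,i}\simeq\xi}s_i^d+\sum_{i:\ \xi_{j,i}^*\simeq\xi}(-s_i)^d .
\]
It depends on neither $v$ nor $m$. The component of degree $d$ of $\tau(u_{v,m})$ is
\begin{equation}\label{eq:component}
\frac{(-m\log q_v)^d}{d!}\sum_{\xi\in\mathcal{X}}a_{\xi}(v,m)\,Q_{\xi,d}.
\end{equation}
By Proposition~\ref{prop:key}, the element~\eqref{eq:component} belongs to $\FJ$ for all $m$ and all $v$ outside a finite set. Lemma~\ref{lem:JS} then shows that every $Q_{\xi,d}$ belongs to $\FJ$. Hence~\eqref{eq:component} belongs to $\FJ$ for \emph{every} $v$ above a good prime, and $u_{v,m}$ acts on $H$ as a scalar.
\end{proof}

\begin{thm}\label{thm:classical}
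Let $\rS_K$ be a Shimura variety of neat level attached to $\rG$, let $\CV$ be an automorphic vector bundle, and let $p$ be any good prime. Every $h\in\CH_p$ supported on elements whose multiplier has even valuation is diagonalizable on $H^i(\rS_K^{\tor},\CV^{\can})$ and on $H^i(\rS_K^{\tor},\CV^{\sub})$. In the unitary case, if $p$ splits in $L$ or the hermitian space has odd dimension, then every $h\in\CH_p$ is diagonalizable.
\end{thm}

\begin{proof}
By duality, it suffices to treat $\CV^{\can}$. The centre $\mathrm{Z}$ acts semisimply on $V$, and $\mathrm{Z}(\BR)\subset K_{\infty}$. So $\mathrm{Z}(\BR)$ acts semisimply on the automorphic forms occurring in~\eqref{eq:cochains}. The subgroup $\mathrm{Z}(\BQ)\mathrm{Z}(\BR)(K\cap\mathrm{Z}(\BA_f))$ has finite index in $\mathrm{Z}(\BA)$, so $\mathrm{Z}(\BQ_p)$ also acts semisimply. By Proposition~\ref{prop:classical}, the subalgebra of $\CH_p$ generated by $\CH_p^0$ and $\mathrm{Z}(\BQ_p)$ therefore acts semisimply.

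The scalar $p$ has multiplier $p^2$, so this subalgebra contains all elements of even degree. If $p$ splits in $L$, some central element has multiplier $p$, and the subalgebra is the whole of $\CH_p$. If $p$ is inert and the hermitian space has odd dimension $k$, the identity $\nu^k=N_{L|\BQ}\circ\det$ shows that only even degrees occur.
\end{proof}

\begin{rmk}
In the classical notation for Siegel modular varieties, the theorem says that $T(p)^2$ and all the $T_i(p^2)$ are diagonalizable at every good prime. So $T(p)$ can have a Jordan block only for the eigenvalue $0$, and by Theorem~\ref{thm:coh} only for finitely many $p$.
\end{rmk}

\section{Griffiths-Schmid threefolds}\label{se:GS}
In this last section we prove Theorem~\ref{C}. We identify the cohomology space with a space of eigenfunctions of the Laplacian, show that its Hecke-finite vectors are automorphic forms, and then exhibit Jordan blocks at infinitely many primes.

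\subsection{The setup}
Let $L$ be an imaginary quadratic field, and let $\rG$ be the quasi-split special unitary group in three variables attached to $L|\BQ$. Identify $\rG(\BR)$ with the special unitary group of the form $\diag(1,-1,1)$. Let $T_{\infty}$ be its diagonal torus, and $K_{\infty}\simeq \mathrm{U}(2)$ the maximal compact subgroup containing $T_{\infty}$. In $\Fg=\mathfrak{sl}_3(\BC)$, consider the matrix units $E_{ij}$ and the subalgebra
\[
\Fn:=\BC E_{12}\oplus\BC E_{23}\oplus\BC E_{13},
\]
with respective roots $\alpha$, $\beta$ and $\rho=\alpha+\beta$. The root $\rho$ is compact, while $\alpha$ and $\beta$ are not. For neat $K$, the manifold
\[
Y_K:=\rG(\BQ)\backslash\rG(\BA)/T_{\infty}K
\]
has a complex structure with antiholomorphic tangent space $\Fn$. It is a quotient of the non-classical flag domain of $\SU(2,1)$, as studied in~\cite{Car98}.

Put $M:=C^{\infty}(\rG(\BQ)\backslash\rG(\BA)/K)$, and indicate weights of $T_{\infty}$ by subscripts. Let $\CL$ be the holomorphic line bundle on $Y_K$ whose space of smooth sections is $M_{-\rho}$. Its square is the canonical bundle, and the Dolbeault complex gives a Hecke-equivariant identification
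\[
H^1(Y_K,\CL)=H^1(\Fn,M)_{-\rho}.
\]
Let $\Omega=\sum_{i,j}E_{ij}E_{ji}$ be the Casimir operator, where scalar matrices act by zero. The next lemma is a version for smooth functions of Carayol's computation of the $\Fn$-cohomology of the totally degenerate limit of discrete series~\cite{Car98}.

\begin{lemma}\label{lem:H1}
There is a Hecke-equivariant isomorphism
\[
\mathcal{E}:=\{f\in M^{K_{\infty}}\ |\ \Omega f=-2f\}\xrightarrow{\ \sim\ }H^1(Y_K,\CL).
\]
\end{lemma}

\begin{proof}
A $1$-cochain of weight $-\rho$ is determined by its values $(a,b,c)\in M_{-\beta}\times M_{-\alpha}\times M_0$ on $E_{12}$, $E_{23}$, $E_{13}$. It is a cocycle if and only if
\begin{equation}\label{eq:cocycle}
E_{13}a=E_{12}c,\qquad E_{13}b=E_{23}c,\qquad E_{12}b-E_{23}a=c .
\end{equation}
The coboundary of $w\in M_{-\rho}$ has third entry $E_{13}w$, whose average over $K_{\infty}$ is zero. On $M_0$, the operator $E_{13}E_{31}$ is a non-zero multiple of the Laplacian along the spheres $K_{\infty}/T_{\infty}$. So it is invertible on the smooth functions of average zero. Therefore $M_0=M^{K_{\infty}}\oplus E_{13}M_{-\rho}$, and every class has a representative with $c=f\in M^{K_{\infty}}$, where $f$ is determined by the class.

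The operator $E_{13}$ is injective on $M_{-\alpha}$ and on $M_{-\beta}$. Indeed, this can be checked on each $K_{\infty}$-isotypic component, and $-\alpha$, $-\beta$ are not dominant for $K_{\infty}$. Since $[E_{13},E_{32}]=E_{12}$ and $[E_{13},E_{21}]=-E_{23}$, the first two equations in~\eqref{eq:cocycle} are then equivalent to
\[
a=E_{32}f,\qquad b=-E_{21}f.
\]
The third one becomes $(E_{12}E_{21}+E_{23}E_{32})f=-f$. On $K_{\infty}$-invariant functions we have $\Omega=2(E_{12}E_{21}+E_{23}E_{32})$, so this equation says that $f\in\mathcal{E}$.
\end{proof}

\subsection{Hecke-finite eigenfunctions}
The definition of $\mathcal{E}$ involves no growth condition. We now show that a finiteness condition at one prime implies moderate growth. Let $\rB$ be a Borel $\BQ$-subgroup of $\rG$. Its Levi quotient is $\Res_{L|\BQ}\mathbb{G}_m$, via $t\mapsto\diag(t,\bar t/t,\bar t^{-1})$ in a basis where the hermitian form is antidiagonal. The square root of its modulus character is $|t|_L$.

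\begin{lemma}\label{lem:growth}
Let $p$ be a good prime which is inert in $L$. Then every finite-dimensional $\CH_p$-stable subspace $U\subset\mathcal{E}$ consists of automorphic forms.
\end{lemma}

\begin{proof}
The symmetric space of $\rG(\BR)$ has rank one, so its invariant differential operators are polynomials in $\Omega$. Hence $Z(\Fg)$ acts on $\mathcal{E}$ by a character, and it remains to prove moderate growth.

Choose a maximal compact subgroup $\mathbf{K}$ of $\rG(\BA)$, with component $K_p$ at $p$, such that $\rG(\BA)=\rB(\BA)\mathbf{K}$. Extend $|t|_L$ to a right $\mathbf{K}$-invariant function $\hgt$ on $\rB(\BQ)\backslash\rG(\BA)$. Let $h\in\CH_p$ be the operator of summation over the vertices at distance two in the Bruhat-Tits tree of $\rG(\BQ_p)$, which we call neighbours. Among the neighbours of a point $x_0\in\rG(\BA)/K_p$, exactly one has height $p^2\hgt(x_0)$, namely the one towards the end fixed by $\rB(\BQ_p)$. The others have height $\hgt(x_0)$ or $p^{-2}\hgt(x_0)$.

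Given $x$, choose a neighbour $x_0$ of height $p^{-2}\hgt(x)$. For $f\in U$ we have
\begin{equation}\label{eq:recursion}
f(x)=(hf)(x_0)-\sum_{x'}f(x'),
\end{equation}
where $x'$ runs over the neighbours of $x_0$ other than $x$. Fix a norm on $U$. For $r\geq1$, let $\mu(r)$ be the supremum of $|f(x)|$ over $\|f\|\leq1$ and $p^{-4}\leq\hgt(x)\leq r$. It is finite, because this set of points $x$ is compact modulo $\rB(\BQ)$. Since $hf\in U$, equation~\eqref{eq:recursion} gives $\mu(p^2r)\leq C\mu(r)$, with $C$ independent of $r \geq 1$. So every $f\in U$ is bounded by a power of the height on Siegel sets.
\end{proof}

\subsection{Non-existence of rational structures}
Let $\eta$ be a Dirichlet character of order $4$ modulo $5$, and put $\chi:=\eta\circ N_{L|\BQ}$. This is a Hecke character of $L$ with trivial archimedean component. We have $\chi^2\neq1$, because $\eta^2$ is the character of the real field $\BQ(\sqrt5)$. We view $\chi$ as a character of $\rB(\BA)$.

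\begin{thm}\label{thm:GS}
Let $K$ be neat, and small enough that the normalized induction of $\chi$ from $\rB(\BA_f)$ to $\rG(\BA_f)$ has a non-zero $K$-fixed vector. Then for no finite set $S$ does the $\BT^S$-module $H^1(Y_K,\CL)$ have a rational structure.
\end{thm}

\begin{proof}
Let $E(s)$ be the Eisenstein series attached to a holomorphic section of the normalized induction of $\chi|\cdot|_L^s$ which is fixed by $K_{\infty}K$ and non-zero at $s=0$. It is holomorphic at $s=0$, since this point lies on the unitary axis~\cite[IV.1.11]{MW95}. The two summands of the constant term of $E(0)$ belong to the distinct characters $\chi$ and $\chi^{-1}$, and the first is the section itself. So $E(0)\neq0$. We have $\Omega E(s)=(2s^2-2)E(s)$. Differentiating at $s=0$, we see that both $E(0)$ and $E'(0)$ belong to $\mathcal{E}$.

Let $\theta_s$ be the system of Hecke eigenvalues of $E(s)$, and $\theta_0'$ its derivative at $0$. Then $\theta_0$ takes values in $\Qb$, and for $h\in\BT^S$ we have
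\begin{equation}\label{eq:jordan}
\big(h-\theta_0(h)\big)E'(0)=\theta_0'(h)\,E(0).
\end{equation}
Since $L\cap\BQ(e^{2\pi i/5})=\BQ$, there are infinitely many primes $p\notin S$ which split in $L$ and satisfy $\eta(p)=\pm i$. For such a prime $\rG(\BQ_p)\simeq\SL_3(\BQ_p)$. Let $h_p \in \CH_p$ be the operator whose Satake transform is the sum of the six coroots in $\Qb[\Lambda_p]$. Then
\[
\theta_s(h_p)=2(z+z^{-1})+z^2+z^{-2},\qquad z=\eta(p)p^{-s},
\]
and so $\theta_0'(h_p)=\mp4i\log p\neq0$. By~\eqref{eq:jordan}, the operator $h_p$ is not semisimple on the span of $E(0)$ and $E'(0)$.

Suppose now that $H^1(Y_K,\CL)$ has a rational structure, and transport it to $\mathcal{E}$ by Lemma~\ref{lem:H1}. Let $\Fm\subset\BT^S$ be the kernel of $\theta_0$, and let $H\subset\mathcal{E}$ be the subspace killed by $\Fm^2$. It is the common kernel of a family of operators defined over $\Qb$, so it inherits a rational structure. By~\eqref{eq:jordan}, it contains $E(0)$ and $E'(0)$.

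Choose an inert prime $q\notin S$. The algebra $\CH_q$ is finitely generated, so it acts on $H$ through the finite-dimensional quotient $\CH_q/(\Fm\cap\CH_q)^2$. By Lemma~\ref{lem:growth}, the elements of $H$ are automorphic forms. They have level $K$, trivial archimedean type and a fixed infinitesimal character, so $H$ is finite-dimensional. Thus $H$ is an automorphic Hecke module with a rational structure, on which $\CH_p$ fails to act semisimply for infinitely many $p$. This contradicts Theorem~\ref{thm:principle}.
\end{proof}

\end{document}
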